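# Exact decay and a uniform asymptotic profile for the generalized KP–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-time profile of solutions of the two-dimensional generalized KP–Burgers equation, uniformly on the whole plane. It has two transverse scales, $|y|\sim t^{5/4}$ and $|y|\sim t^{3/2}$. We compute $\lim t^{7/4}\|u(t)\|_\infty$ and determine exactly when it vanishes. For the KP–Burgers equation itself, the limit is finite and positive for every nonzero $u_0\in L^2$ with $\partial_x^{-1}u_0\in L^1\cap L^2$. No smallness, further regularity or non-degeneracy is needed.

## 1. Introduction

Let $p\ge1$ be an integer, $\nu>0$ and $\varepsilon=\pm1$. We study real solutions of
$$u_t+u^pu_x+u_{xxx}+\varepsilon\partial_x^{-1}u_{yy}-\nu u_{xx}=0,\qquad u(0)=u_0,\qquad (x,y)\in\mathbb R^2 .$$
Put $f(u)=u^{p+1}/(p+1)$, and let $S(t)$ be the Fourier multiplier $e^{-\nu t\xi^2+it(\xi^3-\varepsilon\eta^2/\xi)}$. The integral equation is
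$$u(t)=S(t)u_0-\int_0^tS(t-\tau)\partial_xf(u(\tau))\,d\tau. \tag{1.1}$$
Deleting $\xi^3$ from the symbol gives a semigroup $S_0(t)$ with kernel
$$K(x,y,t)=t^{-5/4}k\Big(\frac{x+\varepsilon y^2/(4t)}{\sqrt t}\Big),\qquad k(X)=\frac1{2\pi^{3/2}}\int_0^\infty \xi^{1/2}e^{-\nu\xi^2}\cos\Big(X\xi-\frac{\varepsilon\pi}4\Big)d\xi .$$
Let $w$ be the right side of (1.1) with $S$ replaced by $S_0$. Write $\phi_0=\partial_x^{-1}u_0$ and
$$\mathcal M_j=\int_{\mathbb R^2}\partial_y^j\phi_0-\int_0^\infty\!\!\int_{\mathbb R^2}\partial_y^jf(u).$$
We write $\|\cdot\|_r$ for spatial $L^r$ norms, $\|\cdot\|_{r,I}$ for the norm of $L^r(I\times\mathbb R^2)$, and $\mathbb R_+=[0,\infty)$.

### Previous results

The following results assume that $u_0,\phi_0\in H^s$ with $s\ge3$, and that $\|u_0\|_{H^1}+\|\partial_x^2u_0\|_2+\|\partial_y\phi_0\|_2$ is small.

* Molinet [M], as quoted in [F], proved that if $\phi_0,\partial_y^3\phi_0\in L^1$, then $\|u(t)\|_\infty$ is $O(t^{-7/4})$ for $p\ge2$ and $O(t^{-3/2})$ for $p=1$.
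* Fukuda and Hirayama [FH] treated $p\ge2$ under Molinet's hypotheses, including $j\le s-3$ and $\partial_y^j\phi_0\in L^1$. They proved that for large $t$,
$$\|\partial_x^l\partial_y^ju(t)\|_\infty\ge c|\mathcal M_j|t^{-7/4-l/2},\qquad \|\partial_x^l\partial_y^j(u-w)(t)\|_\infty\le Ct^{-9/4-l/2}.$$
The lower bound has content only for $j=0$, because $\mathcal M_j=0$ when $j\ge1$.
* The strongest result I know is that of Fukuda [F]. For $p\ge1$ and $(1+|x|)u_0\in L^1$, which here implies $\phi_0\in L^1$, he proved $\|u(t)\|_\infty=O(t^{-7/4})$ and
$$u=\mathcal M_0\,\partial_xK+o(t^{-7/4}) \tag{1.2}$$
uniformly in regions $|y|=o(t^{3/4})$. This gives $\liminf t^{7/4}\|u(t)\|_\infty\ge c|\mathcal M_0|$. The behavior outside these regions is left open there.

### New results

A *solution* on $[0,T)$ is a function $u\in C([0,T);L^2)$ that satisfies (1.1) and lies in $(L^4\cap L^{4p})([0,T']\times\mathbb R^2)$ for every $T'<T$. The integral in (1.1) is taken in $H^{-1}$. Every mild solution in $C([0,T);H^1)$ qualifies. We replace smallness by the condition
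$$u\text{ is global and }\|u\|_{4p,\mathbb R_+}<\infty. \tag{G}$$

**Theorem 1.** *Solutions are unique. A solution satisfying (G) exists if*

* *(a) $p=1$ and $u_0\in L^2$ is arbitrary, or*
* *(b) $p\ge2$ and $\|u_0\|_{H^1}$ is sufficiently small.*

*Moreover, (G) holds*

* *(c) for every solution in $C([0,\infty);H^1)$ when $p=2$, and*
* *(d) for every global solution bounded in $L^{8p-6}$, in particular for every global solution bounded in $H^1$.*

Global existence in (a) is known [MR, K, D]; what we need is the global space-time bound.

For an integer $j\ge0$, our hypothesis on the data is
$$\phi_0\in L^2,\qquad u_0=\partial_x\phi_0\in L^2,\qquad \partial_y^j\phi_0\in L^1,\qquad \partial_y^{j+1}\phi_0\in L^2. \tag{H}$$
**When $(p,j)=(1,0)$, the last condition in (H) is omitted.** Conditions (G) and (H) hold in all the results quoted above.

Fix $l\ge0$ and put $\gamma=\frac74+\frac l2$ and $h=k^{(l+1)}$. Define
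$$M_j(y)=\int_{\mathbb R}\partial_y^j\phi_0(x,y)\,dx,\qquad m_j(\tau)=\int_{\mathbb R^2}\partial_y^jf(u(\tau))\,dx\,dy,$$
$$A(X,Y)=\int_{\mathbb R}h(X-\varepsilon Yy')M_j(y')\,dy',\qquad B(X,Z)=\int_0^\infty h(X+\varepsilon Z\tau)m_j(\tau)\,d\tau .$$

**Theorem 2 (profile on the whole plane).** *Assume (G) and (H). Then $m_j\in L^1(\mathbb R_+)$, and $m_j=0$ if $j\ge1$. As $t\to\infty$, uniformly in $(x,y)\in\mathbb R^2$,*
$$t^\gamma\,\partial_x^l\partial_y^ju(x,y,t)=A(X,Y)-B(X,Z)+o(1),$$
*where*
$$X=\frac{x+\varepsilon y^2/(4t)}{\sqrt t},\qquad Y=\frac{y}{2t^{3/2}},\qquad Z=\frac{y^2}{4t^{5/2}}=\sqrt t\,Y^2 .$$

**Theorem 3 (exact decay).** *Assume (G) and (H).*

*(i) The following limit exists:*
$$\lim_{t\to\infty}t^\gamma\|\partial_x^l\partial_y^ju(t)\|_\infty=\Lambda_{l,j}:=\max\Big\{\sup_{X,Y}|A(X,Y)|,\ \sup_{X,\,Z\ge0}|A(X,0)-B(X,Z)|\Big\}.$$

*(ii) $\Lambda_{l,j}=0$ if and only if both functions $M_j$ and $m_j$ vanish almost everywhere. In particular, if $j\ge1$ and $\phi_0\in L^1$, then $\Lambda_{l,j}>0$ if and only if $M_0\not\equiv0$.*

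*(iii) For $j=0$,*
$$\Lambda_{l,0}\ge\|h\|_\infty\max\Big\{|\mathcal M_0|,\ \frac1{2(p+1)}\Big|\int_0^\infty\!\!\int_{\mathbb R^2}u^{p+1}\Big|\Big\}.$$
*Thus for odd $p$, every nonzero solution has $\Lambda_{l,0}>0$. For each even $p$ there are nonzero solutions with $\Lambda_{l,0}=0$.*

*(iv) For $j=0$, formula (1.2) holds uniformly in every region $|y|=o(t^{5/4})$. If $m_0\not\equiv0$, it fails in $|y|\le ct^{5/4}$ for every $c>0$.*

*(v) $\displaystyle\lim_{t\to\infty}t^{9/4+l/2}\|\partial_x^l\partial_y^j(u-w)(t)\|_\infty=\Lambda_{l+3,j}$.*

Theorems 1(a) and 3 give an unconditional result for the KP–Burgers equation.

**Corollary.** *Let $p=1$ and $\varepsilon=\pm1$. For every nonzero $u_0\in L^2$ with $\partial_x^{-1}u_0\in L^1\cap L^2$, and every $l\ge0$, the quantity $t^{7/4+l/2}\|\partial_x^lu(t)\|_\infty$ converges to a finite positive limit.*

Both estimates of [FH] thus become exact limits, and the sufficient condition $\mathcal M_0\ne0$ of [FH, F] is replaced by a necessary and sufficient one. The profile is determined in the region left open in [F]. Large data are covered for $p=1$. For $p\ge2$ we do not prove that large solutions exist globally; the results apply to those that do, as in (c) and (d).

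The kernel formula (2.1) below is the computation in [FH]. Sections 2–4 use the standard Strichartz duality and time-subdivision arguments. The proof of Theorem 1(c) uses Leray's idea that dissipation eventually makes a solution small.

## 2. Linear estimates

Let $\sigma(\xi)$ be bounded with $|\xi|^{1/2}\sigma\in L^1$, and let $s>0$. Evaluating the Fresnel integral in $\eta$ shows that the multiplier $\sigma(\xi)e^{-i\varepsilon s\eta^2/\xi}$ is convolution with
$$\frac{1}{4\pi^{3/2}\sqrt s}\int_{\mathbb R}|\xi|^{1/2}\sigma(\xi)\,e^{-\frac{i\pi\varepsilon}4\operatorname{sgn}\xi}\,e^{i\xi(x+\varepsilon y^2/(4s))}\,d\xi. \tag{2.1}$$
Its $L^1\to L^\infty$ norm is therefore at most
$$Cs^{-1/2}\int_{\mathbb R}|\xi|^{1/2}|\sigma(\xi)|\,d\xi. \tag{2.2}$$

We also use Saut's dispersive estimate [S]: for either sign of $\varepsilon$, the multiplier $e^{it(\xi^3-\varepsilon\eta^2/\xi)}$ maps $L^1$ to $L^\infty$ with norm at most $C/|t|$. The heat semigroup in $x$ contracts every $L^r$, so interpolation with $L^2$ gives
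$$\|S(t)\|_{L^{6/5}\to L^6}\le Ct^{-2/3}. \tag{2.3}$$

For an interval $I$, put
$$\|v\|_{E(I)}=\sup_{t\in I}\|v(t)\|_2+\|v_x\|_{2,I}+\|v\|_{L^3(I;L^6)} .$$
Cauchy–Schwarz in space gives, for every $q\ge1$,
$$\|v\|_{4q,I}^{4q}\le\|v\|_{L^3(I;L^6)}^3\ \sup_{t\in I}\|v(t)\|_{8q-6}^{4q-3}. \tag{2.4}$$
In particular $\|v\|_{4,I}\le\|v\|_{E(I)}$.

**Lemma 4.** *Let $I=[a,b]$, $v_a\in L^2$, $F\in L^{4/3}(I\times\mathbb R^2)$ and $G\in L^2(I\times\mathbb R^2)$. Put*
$$v(t)=S(t-a)v_a+\int_a^tS(t-\tau)(F+G_x)(\tau)\,d\tau,\qquad D=\|v_a\|_2+\|F\|_{4/3,I}+\|G\|_{2,I}.$$
*Then $v\in C(I;L^2)$, $\|v\|_{E(I)}\le CD$, and*
$$\|v(t)\|_2^2+2\nu\int_a^t\|v_x\|_2^2=\|v_a\|_2^2+2\int_a^t\big(\langle F,v\rangle-\langle G,v_x\rangle\big). \tag{2.5}$$
*If $F=0$ and $J_\lambda=(1+\lambda^{-1}\partial_x)^{-1}$ with $\lambda>0$, then also*
$$\|J_\lambda v\|_{L^4(I;L^\infty)}\le C\lambda^{3/4}D. \tag{2.6}$$
*The constants depend only on $\nu$.*

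*Proof.* By mollifying in space and passing to the limit, we may assume $v_a\in H^n$ and $F,G\in L^1(I;H^n)$ for all $n$. Then all norms of $v$ above are finite, and (2.5) follows from Plancherel's theorem.

For a test function $\Phi$, put $\psi(\tau)=\int_\tau^bS(t-\tau)^*\Phi(t)\,dt$. Then
$$\|\psi(\tau)\|_2^2+2\nu\int_\tau^b\|\psi_x\|_2^2=2\int_\tau^b\langle\Phi,\psi\rangle, \tag{2.7}$$
$$\int_I\langle v,\Phi\rangle=\langle v_a,\psi(a)\rangle+\int_I\big(\langle F,\psi\rangle-\langle G,\psi_x\rangle\big). \tag{2.8}$$
By (2.3) and the Hardy–Littlewood–Sobolev inequality, $\|\psi\|_{L^3L^6}\le C\|\Phi\|_{L^{3/2}L^{6/5}}$. By (2.7), the same bound holds for $\|\psi\|_{E(I)}$, and hence for $\|\psi\|_{4,I}$. So (2.8) gives $\|v\|_{L^3L^6}\le CD$. Together with (2.5) this yields $\|v\|_{E(I)}^2\le C(D^2+D\|v\|_{E(I)})$, and therefore $\|v\|_{E(I)}\le CD$.

For (2.6), replace $\Phi$ by $J_\lambda^*\Phi$. By (2.2),
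$$\|J_\lambda S(s)J_\lambda^*\|_{L^1\to L^\infty}\le Cs^{-1/2}\int\frac{|\xi|^{1/2}\,d\xi}{1+\xi^2/\lambda^2}=C\lambda^{3/2}s^{-1/2}.$$
By Hardy–Littlewood–Sobolev, the right side of (2.7) is now at most $C\lambda^{3/2}\|\Phi\|_{L^{4/3}L^1}^2$. Then (2.8) gives (2.6). ∎

## 3. Proof of Theorem 1

For a solution, $f(u)\in L^2(I\times\mathbb R^2)$ on each compact interval $I$, so $\|u\|_{E(I)}<\infty$ by Lemma 4. For almost every $(y,t)$ we have $u(\cdot,y,t)\in H^1(\mathbb R)$, and hence $\int f(u)u_x\,dx=0$. Thus (2.5) becomes
$$\|u(t)\|_2^2+2\nu\int_0^t\|u_x\|_2^2=\|u_0\|_2^2. \tag{3.1}$$
For two solutions on $I=[a,b]$, Lemma 4 gives
$$\|u-\tilde u\|_{E(I)}\le C\|u(a)-\tilde u(a)\|_2+C\big(\|u\|_{4p,I}+\|\tilde u\|_{4p,I}\big)^p\|u-\tilde u\|_{E(I)}. \tag{3.2}$$
The last term can be absorbed on short intervals, which proves uniqueness.

**(d)** Let $u$ be a solution on $[0,T)$ with $\|u(t)\|_{8p-6}\le R$. Apply Lemma 4 on $I=[0,T']$ with $F=-u^pu_x$ and $G=0$. By (3.1) and (2.4),
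$$\|u\|_{E(I)}\le C\|u_0\|_2+C\|u\|_{4p,I}^p\|u_x\|_{2,I}\le C\|u_0\|_2\Big(1+R^{p-3/4}\|u\|_{E(I)}^{3/4}\Big).$$
Since $3/4<1$, this bounds $\|u\|_{E(I)}$ independently of $T'$. By (2.4), $\|u\|_{4p,[0,T)}<\infty$.

**(a)** By Lemma 4, the right side of (1.1) is a contraction on a small ball of $L^4(I\times\mathbb R^2)$ whenever $\|S(\cdot)u_0\|_{4,I}$ is small. This holds for short $I$. Let $[0,T)$ be the maximal interval of existence.

For $p=1$ we have $8p-6=2$, so (3.1) and the proof of (d) give $\|u\|_{4,[0,T)}<\infty$. If $T<\infty$, Lemma 4 with $G=-u^2/2$ extends $u$ continuously to $T$, and the solution can be continued. Hence $T=\infty$ and (G) holds.

**(b)** Put $\|u\|_*=\|u\|_{E(\mathbb R_+)}+\|\nabla u\|_{E(\mathbb R_+)}$. By (2.4) and Sobolev embedding, this controls $\|u\|_{4p,\mathbb R_+}$, $\|u\|_{4,\mathbb R_+}$ and $\|\nabla u\|_{4,\mathbb R_+}$. Hölder's inequality gives
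$$\|f(u)-f(\tilde u)\|_{L^2(\mathbb R_+;H^1)}\le C(\|u\|_*+\|\tilde u\|_*)^p\|u-\tilde u\|_* .$$
Lemma 4 and the contraction principle finish the proof.

**(c)** Applying (3.2) to $u$ and its spatial translates shows that $\nabla u\in L^4(I\times\mathbb R^2)$ for compact $I$. Since $W^{1,4}(\mathbb R^2)\subset L^\infty$, we get $u\in L^4(I;L^\infty)$.

Assume $u_0\neq0$ and let $\lambda>0$. By (3.1) there is a time $a$ with $\|u_x(a)\|_2\le\lambda\|u_0\|_2$. Lemma 4 applies to $v=u+\lambda^{-1}u_x$ with
$$F=0,\qquad G=-u^2\big(u/3+\lambda^{-1}u_x\big),\qquad \|v(a)\|_2\le2\|u_0\|_2 .$$
Since $\langle u,u_x\rangle=0$, we have $\|G(t)\|_2\le\|u(t)\|_\infty^2\|v(t)\|_2$.

Put $\beta(b)=\|u\|_{L^4([a,b];L^\infty)}$. If $\beta(b)\le\beta_0$, where $\beta_0=\beta_0(\nu)$ is small, absorption in Lemma 4 gives $\|v\|_{E([a,b])}\le C\|u_0\|_2$. Since $u=J_\lambda v$, estimate (2.6) then gives $\beta(b)\le C\lambda^{3/4}\|u_0\|_2$. Choose $\lambda$ so that this is at most $\beta_0/2$. By continuity, $\beta(b)\le\beta_0$ for all $b\ge a$, and $v$ is bounded in $L^2$.

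The same absorption applies to $u_y$, with $G=-u^2u_y$. So $u$ is bounded in $H^1$, and (d) applies. ∎

## 4. Decay of the nonlinear term

Assume (G) and (H) from now on. Constants may depend on $u$. Define
$$\phi(t)=S(t)\phi_0-\int_0^tS(t-\tau)f(u(\tau))\,d\tau .$$
Then $\phi\in C(\mathbb R_+;L^2)$ and $\phi_x=u$.

Let $\partial$ denote either $\partial_x$ or $\partial_y$. For $n\ge0$ we have the Moser-type inequalities
$$\|\partial^nf(v)\|_{4/3,I}\le C\|v\|_{4p,I}^p\|\partial^nv\|_{2,I},\qquad \|\partial^nf(v)\|_{1,I}\le C\|v\|_{2p,I}^p\|\partial^nv\|_{2,I}. \tag{4.1}$$
For $n=0$ they are Hölder's inequality. For $n\ge1$ and $0\le i\le n$, the one-dimensional Gagliardo–Nirenberg inequality, followed by Hölder in the other variables, gives
$$\|\partial^iv\|_{r_i,I}\le C\|v\|_{r,I}^{1-i/n}\|\partial^nv\|_{2,I}^{i/n},\qquad \frac1{r_i}=\frac{1-i/n}{r}+\frac{i}{2n}.$$
Apply this with $r=4p$ or $r=2p$ to each factor in the Leibniz expansion to get (4.1).

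**Lemma 5.** *If $n\ge0$, $a\ge0$ and $\partial^n\phi(a)\in L^2$, then*
$$\sup_{t\ge a}\|\partial^n\phi(t)\|_2+\|\partial^nu\|_{2,[a,\infty)}\le C_n\|\partial^n\phi(a)\|_2,$$
*with $C_n$ independent of $a$.*

*Proof.* We regularize $\partial^n$ by $Q_\lambda=[\partial(1+\lambda^{-1}\partial)^{-1}]^n$. The operator $(1+\lambda^{-1}\partial)^{-1}$ is convolution with a probability measure, and $\partial(1+\lambda^{-1}\partial)^{-1}=\lambda-\lambda(1+\lambda^{-1}\partial)^{-1}$. Hence
$$\|Q_\lambda g\|_r\le\min\{\|\partial^ng\|_r,\ (2\lambda)^n\|g\|_r\}.$$
The symbol of $Q_\lambda$ has modulus comparable to $\min(|\zeta|,\lambda)^n$, where $\zeta$ is the frequency corresponding to $\partial$.

Fix a real even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Let $u^\lambda$ be obtained from $u$ by the multiplier $\chi(\zeta/\lambda)$, which is bounded on $L^{4p}$ uniformly in $\lambda$. For a compact interval $I$, (4.1) and Plancherel's theorem give
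$$\begin{aligned}
\|Q_\lambda f(u)\|_{4/3,I}&\le\|\partial^nf(u^\lambda)\|_{4/3,I}+(2\lambda)^n\|f(u)-f(u^\lambda)\|_{4/3,I}\\
&\le C\|u\|_{4p,I}^p\big(\|\partial^nu^\lambda\|_{2,I}+\lambda^n\|u-u^\lambda\|_{2,I}\big)\\
&\le C\|u\|_{4p,I}^p\|Q_\lambda u\|_{2,I}<\infty .
\end{aligned}$$
Since $Q_\lambda u=\partial_xQ_\lambda\phi$, Lemma 4 shows that $\|Q_\lambda\phi\|_{E(I)}$ is finite and that
$$\|Q_\lambda\phi\|_{E(I)}\le C\|Q_\lambda\phi(\min I)\|_2+C\|u\|_{4p,I}^p\|Q_\lambda\phi\|_{E(I)} .$$
Here $C$ is independent of $\lambda$ and $I$.

By (G), $\mathbb R_+$ splits into finitely many intervals on each of which $C\|u\|_{4p,I}^p\le\frac12$. Absorbing and iterating gives $\|Q_\lambda\phi\|_{E([a,\infty))}\le C_n\|\partial^n\phi(a)\|_2$. Let $\lambda\to\infty$ and apply Fatou's lemma on the Fourier side. ∎

**Proposition 6.** *Put $F=\partial_y^jf(u)$. Then $f(u)$ and $F$ belong to $L^1(\mathbb R_+\times\mathbb R^2)$, and for every $n\ge0$,*
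$$\|\partial_x^nF(t)\|_1=o(t^{-1-n/2})\qquad(t\to\infty). \tag{4.2}$$

*Proof.* Lemma 5 with $a=0$ gives $u,\partial_y^ju\in L^2(\mathbb R_+\times\mathbb R^2)$. Interpolating with (G) gives $\|u\|_{2p,\mathbb R_+}<\infty$. The second inequality in (4.1) now proves the integrability claims.

Next we show that
$$\|\partial_x^n\phi(t)\|_2=o(t^{-n/2})\qquad(n\ge1). \tag{4.3}$$
Suppose that $\int_t^\infty\|\partial_x^n\phi\|_2^2=o(t^{1-n})$. This is true for $n=1$, because $\phi_x=u$. Choose $a\in[t/2,t]$ at which $\|\partial_x^n\phi\|_2^2$ is at most its mean over that interval, so that $\|\partial_x^n\phi(a)\|_2^2=o(t^{-n})$. Lemma 5 gives
$$\|\partial_x^n\phi(t)\|_2^2+\int_t^\infty\|\partial_x^{n+1}\phi\|_2^2=o(t^{-n}).$$
So (4.3) follows by induction.

If $(p,j)=(1,0)$, then $F=\phi_x^2/2$, and (4.2) follows from (4.3), the Leibniz rule and Cauchy–Schwarz.

Otherwise put $N=j+1$ and $\langle\zeta\rangle=(1+\zeta^2)^{1/2}$. By (H) and Lemma 5, $\|\langle\eta\rangle^N\hat\phi(t)\|_2$ is bounded. Let $\alpha\ge1$ and $0\le\beta\le j$. We use that $\langle\xi\rangle^{-1}\langle\eta\rangle^{-3/4}\in L^2$, then Hölder's inequality, and then (4.3):
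$$\begin{aligned}
\|\partial_x^\alpha\partial_y^\beta\phi(t)\|_{L^2\cap L^\infty}&\le C\big\||\xi|^\alpha\langle\xi\rangle\langle\eta\rangle^{N-1/4}\hat\phi\big\|_2\\
&\le C\big\|(|\xi|^\alpha\langle\xi\rangle)^{4N}\hat\phi\big\|_2^{\frac1{4N}}\,\big\|\langle\eta\rangle^N\hat\phi\big\|_2^{1-\frac1{4N}}=o(t^{-\alpha/2}).
\end{aligned}$$
Now $\partial_x^nF$ is a linear combination of products of $p+1$ such derivatives, whose orders $\alpha$ sum to $n+p+1$. Estimate two factors in $L^2$ and the rest in $L^\infty$. This gives $o(t^{-(n+p+1)/2})$, which implies (4.2). ∎

In particular $m_j\in L^1$. If $j\ge1$, then $m_j(\tau)=0$ for almost every $\tau$, since both $f(u(\tau))$ and $\partial_y^jf(u(\tau))$ are integrable.

## 5. Proof of Theorem 2

Up to a nonzero constant,
$$\hat h(\xi)=(i\xi)^{l+1}|\xi|^{1/2}e^{-\nu\xi^2-\frac{i\pi\varepsilon}4\operatorname{sgn}\xi}.$$
This function lies in $H^1(\mathbb R)$, decays rapidly, and is nonzero for $\xi\ne0$. Hence $h$ is integrable, bounded and Lipschitz, and tends to zero at infinity. In particular $\|h(\rho\,\cdot)-h\|_\infty\to0$ as $\rho\to1$.

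Let $P(x,y,s)$ be the kernel of $\partial_x^{l+1}S(s)$. By (2.1), (2.2) and $|e^{is\xi^3}-1|\le s|\xi|^3$,
$$|P(x,y,s)|\le Cs^{-\gamma},\qquad \Big|P(x,y,s)-s^{-\gamma}h\Big(\frac{x+\varepsilon y^2/(4s)}{\sqrt s}\Big)\Big|\le Cs^{-\gamma-1/2}. \tag{5.1}$$
With $g=\partial_y^j\phi_0\in L^1$ and $F=\partial_y^jf(u)$, equation (1.1) gives
$$\partial_x^l\partial_y^ju(t)=P(t)*g-\Big(\int_0^{t/2}+\int_{t/2}^t\Big)P(t-\tau)*F(\tau)\,d\tau. \tag{5.2}$$

**Step 1: the integral over $[t/2,t]$.** Take $n=l+2$. By (4.2), $\|(1-t\partial_x^2)^nF(\tau)\|_1=o(t^{-1})$ uniformly for $\tau\in[t/2,t]$. Write $F=(1-t\partial_x^2)^{-n}(1-t\partial_x^2)^nF$ and apply (2.2). The $L^\infty$ norm of the integral is at most
$$o(t^{-1})\int_{t/2}^t\frac{d\tau}{\sqrt{t-\tau}}\int_{\mathbb R}\frac{|\xi|^{l+3/2}}{(1+t\xi^2)^n}\,d\xi=o\big(t^{-1+\frac12-\frac l2-\frac54}\big)=o(t^{-\gamma}). \tag{5.3}$$

**Step 2: the translated kernel.** Let $(x',y',\tau)$ range over a fixed bounded set, with $\tau\ge0$. Put
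$$\Theta=X+\frac{\varepsilon t}{t-\tau}\,(Z\tau-Yy').$$
Expanding the square gives the identity
$$\frac1{\sqrt t}\Big(x-x'+\frac{\varepsilon(y-y')^2}{4(t-\tau)}\Big)=\Theta-\frac{x'}{\sqrt t}+\frac{\varepsilon y'^2}{4\sqrt t\,(t-\tau)} .$$
The last two terms tend to zero and do not involve $(x,y)$. By (5.1) and the properties of $h$,
$$t^\gamma P(x-x',y-y',t-\tau)=h(\Theta)+o(1), \tag{5.4}$$
uniformly in $(x,y)\in\mathbb R^2$ and in the bounded set.

**Step 3: the linear term.** Both $t^\gamma P(t)*g$ and $A$ are linear in $g$ and bounded by $C\|g\|_1$. So to compare them we may assume that $g$ has compact support. Then (5.4) with $\tau=0$ gives, uniformly,
$$t^\gamma P(t)*g=A(X,Y)+o(1).$$

**Step 4: the integral over $[0,t/2]$.** We claim that, uniformly in $(x,y)$,
$$t^\gamma\int_0^{t/2}P(t-\tau)*F(\tau)\,d\tau=B(X,Z)+o(1). \tag{5.5}$$
Both the left side and
$$B(X,Z)=\iiint h(X+\varepsilon Z\tau)F(x',y',\tau)\,dx'dy'd\tau$$
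are linear in $F$ and bounded by $C\|F\|_{1,\mathbb R_+}$. By density we may assume that $F$ is bounded and supported in $\{|x'|,|y'|,\tau\le L\}$. By (5.4), it remains to show that
$$\Delta=\iiint\big[h(\Theta)-h(X+\varepsilon Z\tau)\big]F(x',y',\tau)\,dx'dy'd\tau$$
tends to zero uniformly. Fix $R\ge1$ and let $t\ge\max(1,2L)$.

If $Z\le R$, then $|Y|\le\sqrt R\,t^{-1/4}$. Hence $|\Theta-X-\varepsilon Z\tau|\le C_{R,L}t^{-1/4}$ on the support of $F$, and $|\Delta|\le C_{R,F}t^{-1/4}$.

If $Z\ge R$, then $|Y|\le\sqrt Z\le Z$. For $|y'|\le L$ and $0\le\tau\le L$ we get
$$\varepsilon\,\partial_\tau\Theta=\frac{t\,(Zt-Yy')}{(t-\tau)^2}\ge\frac Z2 .$$
Changing variables in $\tau$ gives
$$\int_0^L\big(|h(\Theta)|+|h(X+\varepsilon Z\tau)|\big)\,d\tau\le\frac{3\|h\|_1}{Z}, \tag{5.6}$$
so $|\Delta|\le C_F/R$.

Let $t\to\infty$ and then $R\to\infty$. This proves (5.5). Inserting Steps 1, 3 and 4 into (5.2) proves the theorem. ∎

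## 6. Proof of Theorem 3

Since $h$ is bounded and Lipschitz, dominated convergence shows that $Y\mapsto A(\cdot,Y)$ and $Z\mapsto B(\cdot,Z)$ are continuous with values in $L^\infty(\mathbb R)$. Also
$$\|B(\cdot,Z)\|_\infty\to0\qquad(Z\to\infty).$$
Indeed, if $m_j$ is bounded then $|B|\le\|m_j\|_\infty\|h\|_1/Z$, and the general case follows by density in $L^1$.

**(i)** For fixed $t$, the pair $(X,Y)$ ranges over all of $\mathbb R^2$. We split the plane at $|Y|=t^{-1/8}$, that is, at $Z=t^{1/4}$.

Where $|Y|\le t^{-1/8}$, the profile in Theorem 2 equals $A(X,0)-B(X,Z)+o(1)$, and $Z$ ranges over $[0,t^{1/4}]$. The supremum of its modulus tends to $\sup_{X,Z\ge0}|A(X,0)-B(X,Z)|$.

Where $|Y|\ge t^{-1/8}$, the profile equals $A(X,Y)+o(1)$. The supremum of its modulus tends to $\sup|A|$. This proves (i).

**(ii)** By its definition, $\Lambda_{l,j}=0$ exactly when $A\equiv0$ and $B\equiv0$. The Fourier transforms of $A$ and $B$ in $X$ are
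$$\hat h(\xi)\int e^{-i\varepsilon Y\xi y'}M_j(y')\,dy'\qquad\text{and}\qquad\hat h(\xi)\int_0^\infty e^{i\varepsilon Z\xi\tau}m_j(\tau)\,d\tau. \tag{6.1}$$
Since $\hat h(\xi)\ne0$ for $\xi\ne0$, they vanish identically exactly when $M_j=0$ and $m_j=0$.

If $j\ge1$ and $\phi_0\in L^1$, then $m_j=0$ and $M_j=M_0^{(j)}$. An integrable polynomial is zero, so $M_j=0$ if and only if $M_0=0$.

**(iii)** Put $\mu=\int\phi_0$. Then $A(X,0)=\mu h(X)$ and $A(X,0)-B(X,0)=\mathcal M_0h(X)$. Hence $\Lambda_{l,0}\ge\|h\|_\infty\max(|\mu|,|\mathcal M_0|)$. The stated bound follows from
$$\max(|\mu|,|\mathcal M_0|)\ge\tfrac12|\mu-\mathcal M_0|=\tfrac12\Big|\int_0^\infty m_0\Big|.$$
For odd $p$ we have $u^{p+1}\ge0$, so the last integral is positive unless $u=0$.

For even $p$, take $u_0=\delta\,\partial_x^2(ye^{-x^2-y^2})$ with small $\delta>0$. Then (G) and (H) hold, and $M_0=0$. The equation is invariant under $u(x,y,t)\mapsto-u(x,-y,t)$, so $u$ is odd in $y$ by uniqueness. Thus $m_0=0$, and $\Lambda_{l,0}=0$.

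**(iv)** Take $l=0$, so that $\partial_xK=t^{-7/4}h(X)$. In the region $|y|\le ct^{5/4}$, $Y$ tends to zero uniformly and $Z$ ranges over $[0,c^2/4]$. Theorem 2 gives
$$\lim_{t\to\infty}t^{7/4}\sup_{x,\ |y|\le ct^{5/4}}|u-\mathcal M_0\partial_xK|=\sup_{0\le Z\le c^2/4}\|B(\cdot,Z)-B(\cdot,0)\|_\infty .$$
The right side tends to zero as $c\to0$, which proves the first claim. If it vanishes for some $c>0$, then by (6.1) the Fourier transform of $m_0\mathbf 1_{\mathbb R_+}$ is constant. By the Riemann–Lebesgue lemma, $m_0=0$.

**(v)** The function $u-w+t\partial_x^3u$ is given by the right side of (1.1), with $S(s)$ replaced by $S_0(s)$ times the multiplier
$$\omega(\xi)=e^{is\xi^3}-1-it\xi^3e^{is\xi^3}.$$
Here $s=t-\tau$, and $\tau=0$ in the initial term. We have both $|\omega|\le s^2\xi^6+\tau|\xi|^3$ and $|\omega|\le2t|\xi|^3$.

Apply $\partial_x^l\partial_y^j$. By the first bound and (2.2), the initial term and the integral over $[0,t/2]$ contribute at most
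$$Ct^{-\gamma-1}\big(\|g\|_1+\|F\|_{1,\mathbb R_+}\big)+Ct^{-\gamma-1/2}\int_0^{t/2}\frac\tau t\,\|F(\tau)\|_1\,d\tau$$
in $L^\infty$. This is $o(t^{-\gamma-1/2})$ by dominated convergence.

By the second bound and the computation (5.3) with $l+3$ in place of $l$, the integral over $[t/2,t]$ contributes $t\cdot o(t^{-\gamma-3/2})$. Hence
$$\partial_x^l\partial_y^j(u-w)=-t\,\partial_x^{l+3}\partial_y^ju+o(t^{-\gamma-1/2})\quad\text{in }L^\infty .$$
Part (i), with $l+3$ in place of $l$, completes the proof. ∎
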